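\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dG}{\operatorname{div}_\Gamma}
\newcommand{\DG}{\Delta_\Gamma}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbX}{\mathbb X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
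\newcommand{\bz}{\mathbf z}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathscr A}

\title{Surface Stokes Without Inf-Sup Condition or Mesh Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 58J05, 65N12, 65N15, 65N30}
\keywords{surface Stokes, pressure Poisson equation, parametric FEM, unconditional stability, quasi-optimality, pressure robustness}

\begin{document}

\begin{abstract}
Nochetto and Shakipov discretize the Stokes equations on a closed $C^3$ hypersurface as a system of two Laplacians. Their method accepts arbitrary polynomial degrees, but needs a fine mesh and a pressure in $H^1$. We show that its matrix can be singular, for every pair of degrees, on arbitrarily fine quasi-uniform meshes of tori with uniformly bounded curvature. We then remove both restrictions. A third Laplacian, which carries no parameter, makes the method well-posed and quasi-optimal for every pair of conforming spaces, with quasi-optimality constant $1+O(h^2)$. With modified test functions, the same system is quasi-optimal in $H^1\times L^2$ and pressure robust for all data in $H^{-1}\times L^2$, on every shape-regular mesh, with constants independent of the polynomial degrees. Both methods admit optimal $L^2$ error estimates. As in the original work, the geometry is exact.
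\end{abstract}

\maketitle

\section{Introduction}
Slow flows in membranes and other viscous interfaces obey the surface Stokes equations \cite{JOR18}. Finite element methods for velocity and pressure are usually built on a pair of spaces that satisfies a discrete inf-sup condition \cite{BDL20,DN24,KNP26}. Nochetto and Shakipov \cite{NS25} found that on a closed hypersurface this compatibility is unnecessary, provided that the mesh is fine enough and the data are smooth enough. The present paper removes these two provisos.

Let $\G\subset\bbR^{d+1}$, $d\ge2$, be a compact connected hypersurface of class $C^3$ without boundary. We denote its outward unit normal by $\bn$, the tangential projection by $\bP$, the Weingarten map by $\bW:=\nG\bn$, and the Ricci map by $\bR:=\operatorname{tr}(\bW)\bW-\bW^2$. A tangential velocity $\bu$ and a mean-free pressure $p$ solve the Stokes problem with data $(\bff,f)$ if
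\begin{equation}\label{eq:stokes-intro}
-\Delta_B\bu+\nG p=\bff,\qquad \dG\bu=f,
\end{equation}
where $\Delta_B$ is the Bochner Laplacian. The method of \cite{NS25}, which we call the \emph{two-field method}, is a Galerkin discretization of the equivalent system
\begin{equation}\label{eq:two-intro}
-\Delta_B\bu+\nG p=\bff,\qquad -\DG p+\dG(\bR\bu)=g:=-\dG\bff-\DG f.
\end{equation}
It uses lifted Lagrange elements of any degrees on a quasi-uniform mesh and penalizes the normal velocity. The main result \cite[Theorem 4.9]{NS25} states that, if $h\le h_0$ and $g\in H^{-1}$, the discrete problem is well-posed, the pair $(\bu,p)$ is approximated quasi-optimally in $H^1\times H^1$, and the $L^2$ error is smaller by a factor $h$. The threshold $h_0$ comes from Schatz's duality argument \cite{Sch74}. The sequel \cite{NS26} extends the continuous reformulation to $C^2$ hypersurfaces and to transient problems.

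Some threshold is unavoidable for the two-field method, and resolving the curvature is not enough. For any pair of degrees, Theorem \ref{thm:singular} (singular two-field system) exhibits a singular matrix on an arbitrarily fine, nearly uniform mesh of a surface that is arbitrarily close to a torus of revolution of tube radius one. An unconditional result therefore requires a change of method. We add one scalar unknown $r$, whose exact value is zero, and discretize
\begin{equation}\label{eq:three-intro}
\left\{\begin{aligned}
-\Delta_B\bu+\nG p-\bR\nG r&=\bff,\\
-\DG p+\dG(\bR\bu)&=g,\\
-\DG r+\dG\bu&=f.
\end{aligned}\right.
\end{equation}
When these equations are tested with $\bu$, $-r$ and $p$ and added, everything on the left cancels except $\|\nG\bu\|^2$.

\textit{This cancellation survives in any pair of conforming spaces, so that neither an inf-sup condition nor a mesh restriction is needed.} Theorem \ref{thm:three} (unconditional quasi-optimality) recovers the conclusions of \cite[Theorem 4.9]{NS25} for arbitrary finite-dimensional subspaces. Its constant depends only on $d$, $\|\bR\|_{L^\infty}$ and the Poincar\'e constant of $\G$. For finite element spaces, the energy error is at most $1+Ch^2$ times the best approximation error.

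This result still assumes $p\in H^1$, and the pressure still influences the velocity error. Our main result, Theorem \ref{thm:main} (quasi-optimality under minimal regularity), removes both defects by modifying the test functions in \eqref{eq:three-intro}. For every shape-regular mesh, however coarse or graded, Lagrange spaces $\bV_h,Q_h$ of any degrees, and all $(\bff,f)\in \bH^{-1}_t\times L^2_\#$, it gives
\begin{equation}\label{eq:main-intro}
\begin{gathered}
\|\bu-\bu_h\|_{1h}+h^{-1}\|\bu-\bP\bu_h\|\le C\inf_{\bv_h\in\bV_h}\|\bu-\bv_h\|_{1h},\\
\|p-p_h\|\le C\inf_{q_h\in Q_h}\|p-q_h\|+Ch\inf_{\bv_h\in\bV_h}\|\bu-\bv_h\|_{1h}.
\end{gathered}
\end{equation}
Here $\|\cdot\|$ is the $L^2$-norm, $\|\cdot\|_{1h}$ is the penalized $H^1$-norm of \cite{NS25}, and $C$ depends only on $\G$ and shape regularity. The cost is a set of auxiliary functions supported on vertex stars, which are not piecewise polynomials.

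Several ingredients have precedents in flat domains. As noted in \cite{NS26}, the periodic counterpart of \eqref{eq:two-intro} was discretized by Guermond \cite{Gue05}. The variable $r$ is the potential of Chorin's projection \cite{Cho68}. Stability through a skew-symmetric coupling is the principle of the absolutely stabilized methods \cite{DW89,BG04}, and the pressure Poisson residual serves as a stabilization in \cite{PSSF21}. Those methods use a mesh-dependent weight, which \eqref{eq:three-intro} does not. For rough data we combine the minimal residual principle (see \cite{MSS24}) with partition of unity spaces \cite{MB96}. Correcting the divergence of test functions is due to Linke \cite{Lin14}, and was localized to vertex stars in \cite{LLMS17}. The closest precedent for \eqref{eq:main-intro} is the work of Kreuzer and Zanotti \cite{KZ20}, who treat $H^{-1}$ loads and inf-sup stable pairs; we borrow their idea of adding the energy of the correction to the velocity form. On surfaces, divergence-free or pressure-robust methods are available for special spaces \cite{BDL20,KNP26,HXZ26}. Those papers also account for geometric errors, which we do not.

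Section \ref{sec:prelim} fixes notation and recalls the continuous theory. Section \ref{sec:three} analyzes the Galerkin method for \eqref{eq:three-intro}, and Section \ref{sec:rough} proves \eqref{eq:main-intro}. Section \ref{sec:example} contains the counterexample, and Section \ref{sec:concl} draws conclusions.

\section{Preliminaries}\label{sec:prelim}
\subsection{Function spaces and norms}
The subscript $\#$ marks scalar functions with zero mean, and the subscript $t$ marks tangential vector fields. We set $H^{-1}_\#:=(H^1_\#)'$ and $\bH^{-1}_t:=(\bH^1_t)'$. The $L^2(\G)$ inner product is $(\cdot,\cdot)$, and duality pairings are $\langle\cdot,\cdot\rangle$. For vector fields, $\nG$ is the covariant gradient. We write
\[
a(p,q):=(\nG p,\nG q),\qquad \ba(\bw,\bv):=(\nG\bw,\nG\bv),\qquad \|\cdot\|_1:=\|\nG\cdot\|.
\]
The map $\bR$ is symmetric and satisfies $\bR=\bP\bR\bP$. We put $C_R:=\|\bR\|_{L^\infty}$, and note that $\|\dG\bv\|\le\sqrt d\,\|\bv\|_1$ on $\bH^1_t$.

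\subsection{Elliptic theory}
The next facts are collected in \cite[Section 2]{NS25}; see also \cite{BNS25}.

\begin{proposition}[elliptic theory]\label{prop:ell}
There is $C_P$ such that $\|q\|\le C_P\|q\|_1$ on $H^1_\#$ and $\|\bv\|\le C_P\|\bv\|_1$ on $\bH^1_t$, and $\|\cdot\|_1$ is equivalent to the $H^1$-norm on both spaces. The operators $\DG:H^2_\#\to L^2_\#$ and $\Delta_B:\bH^2_t\to\bL^2_t$ are isomorphisms. Moreover,
\begin{equation}\label{eq:bochner}
\ba(\bv,\nG s)=(\dG\bv,\DG s)-(\bR\bv,\nG s)\qquad\forall\,\bv\in\bH^1_t,\ s\in H^2.
\end{equation}
\end{proposition}

If $\DG\psi=\phi\in H^1_\#$, then \eqref{eq:bochner} shows that $\Delta_B\nG\psi=\nG\phi+\bR\nG\psi$ weakly. Consequently,
\begin{equation}\label{eq:reg}
\|\nG\psi\|_{H^{1+j}}\le C\|\DG\psi\|_{H^j},\qquad j=0,1.
\end{equation}

\subsection{The Stokes problem}
For each $(\bff,f)\in\bH^{-1}_t\times L^2_\#$ there is a unique pair $(\bu,p)\in\bH^1_t\times L^2_\#$, depending continuously on the data, such that
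\begin{equation}\label{eq:stokes}
\ba(\bu,\bv)-(p,\dG\bv)=\langle\bff,\bv\rangle\quad\forall\,\bv\in\bH^1_t,\qquad \dG\bu=f;
\end{equation}
see \cite[Proposition 2.3]{NS25}. The choice $\bv=\nG s$ and \eqref{eq:bochner} give the pressure equation
\begin{equation}\label{eq:ppe}
-(p,\DG s)-(\bR\bu,\nG s)=\langle g,s\rangle:=\langle\bff,\nG s\rangle-(f,\DG s)\qquad\forall\,s\in H^2.
\end{equation}
In particular, $g\in H^{-1}_\#$ if and only if $p\in H^1_\#$. In that case
\begin{equation}\label{eq:ppe1}
a(p,s)-(\bR\bu,\nG s)=\langle g,s\rangle\qquad\forall\,s\in H^1_\#.
\end{equation}

\subsection{Discrete spaces}
Let $\bV_h\subset\bH^1:=H^1(\G;\bbR^{d+1})$ be any finite-dimensional space. Its elements need not be tangential. Given a measurable weight $\tau$ that is bounded above and below by positive numbers, we define on $\bH^1$
\[
\bk_h(\bw,\bv):=(\tau^{-2}\,\bw\cdot\bn,\bv\cdot\bn),\qquad
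\ba_h(\bw,\bv):=\ba(\bP\bw,\bP\bv)+\bk_h(\bw,\bv),\qquad \|\bv\|_{1h}^2:=\ba_h(\bv,\bv).
\]
For $\tau=h$, the quantity $\|\bu-\bv_h\|_{1h}$ is the velocity error used in \cite{NS25}. For a finite-dimensional space $Q_h\subset H^1_\#$, the two-field method has the bilinear form
\begin{equation}\label{eq:Ah}
\sA_h[(\bw,w),(\bv,q)]:=\ba_h(\bw,\bv)+(\nG w,\bv)+(\nG w-\bR\bw,\nG q)
\end{equation}
on $\bV_h\times Q_h$. We measure the quality of the spaces by
\[
\eta_V:=\sup_{0\ne\bz\in\bH^2_t}\inf_{\bv_h\in\bV_h}\frac{\|\bz-\bv_h\|_{1h}}{\|\Delta_B\bz\|},\qquad
\eta_Q:=\sup_{0\ne\zeta\in H^2_\#}\inf_{q_h\in Q_h}\frac{\|\zeta-q_h\|_1}{\|\DG\zeta\|}.
\]
Taking $\bv_h=0$ and $q_h=0$ shows that $\eta_V,\eta_Q\le C_P$ for all spaces. For Lagrange elements they are $O(h)$; see \eqref{eq:eta} below. Finally, the best approximation errors are
\[
\cE_{\bu}:=\inf_{\bv_h\in\bV_h}\|\bu-\bv_h\|_{1h},\qquad \cE_p:=\inf_{q_h\in Q_h}\|p-q_h\|_1 .
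\]

\section{Reformulation and stability}\label{sec:three}
In this section $\bV_h\subset\bH^1$ and $Q_h\subset H^1_\#$ are arbitrary finite-dimensional spaces, and no mesh is involved. As in \cite{NS25}, we assume that $g\in H^{-1}_\#$.

\subsection{The three-field system}
We seek $(\bu_h,p_h,r_h)\in\bV_h\times Q_h\times Q_h$ such that
\begin{equation}\label{eq:three}
\left\{\begin{aligned}
\ba_h(\bu_h,\bv_h)+(\nG p_h,\bv_h)-(\bR\nG r_h,\bv_h)&=\langle\bff,\bP\bv_h\rangle&&\forall\,\bv_h\in\bV_h,\\
a(p_h,s_h)-(\bR\bu_h,\nG s_h)&=\langle g,s_h\rangle&&\forall\,s_h\in Q_h,\\
a(r_h,q_h)-(\bu_h,\nG q_h)&=(f,q_h)&&\forall\,q_h\in Q_h.
\end{aligned}\right.
\end{equation}
By \eqref{eq:stokes} and \eqref{eq:ppe1}, the triple $(\bu,p,0)$ satisfies the same equations. Up to sign and transposition, every block of \eqref{eq:three} already occurs in \eqref{eq:Ah}, so no new matrix has to be assembled.

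\begin{lemma}[unconditional solvability]\label{lem:solv}
Problem \eqref{eq:three} has a unique solution.
\end{lemma}
\begin{proof}
The system is square, so we may assume that the data vanish. We choose $(\bv_h,s_h,q_h)=(\bu_h,-r_h,p_h)$ and add the equations. This gives $\|\bu_h\|_{1h}^2=0$. The last two equations then give $p_h=r_h=0$.
\end{proof}

\subsection{Quasi-optimality}
\begin{theorem}[unconditional quasi-optimality]\label{thm:three}
Let $\cS:=\eta_V\cE_{\bu}+\eta_Q\cE_p$. There is a constant $C$, depending only on $d$, $C_P$ and $C_R$, such that the solution of \eqref{eq:three} satisfies
\begin{gather}
\|\bu-\bu_h\|_{1h}^2\le\cE_{\bu}^2+C\cS^2,\qquad \|p-p_h\|_1^2\le\cE_p^2+C\cS^2,\label{eq:three-H1}\\
\|\bu-\bP\bu_h\|+\|p-p_h\|+\|r_h\|_1\le C\cS.\label{eq:three-L2}
\end{gather}
In particular,
\begin{equation}\label{eq:three-qo}
\|\bu-\bu_h\|_{1h}^2+\|p-p_h\|_1^2\le\bigl(1+2C(\eta_V^2+\eta_Q^2)\bigr)\,(\cE_{\bu}^2+\cE_p^2),
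\end{equation}
and the first factor on the right is at most $1+4CC_P^2$ for every pair of spaces.
\end{theorem}
\begin{proof}
Let $\hat\bu_h$ and $\hat p_h$ be the orthogonal projections of $\bu$ and $p$ with respect to $\ba_h$ and $a$. We set
\[
\bxi:=\bu-\bP\hat\bu_h,\qquad \xi:=p-\hat p_h,\qquad \be_h:=\bu_h-\hat\bu_h.
\]

\noindent\textbf{Step 1}: \textit{Projection errors}. If $-\Delta_B\bz=\bxi$, then $\|\bxi\|^2=\ba_h(\bu-\hat\bu_h,\bz-\bv_h)$ for all $\bv_h\in\bV_h$. This and its scalar analogue give
\begin{equation}\label{eq:AN}
\|\bxi\|\le\eta_V\cE_{\bu},\qquad\|\xi\|\le\eta_Q\cE_p.
\end{equation}

\noindent\textbf{Step 2}: \textit{Error equations}. Let $\bG_h$ be the $L^2$-orthogonal projection onto $\nG Q_h$. We subtract from \eqref{eq:three} the equations for $(\bu,p,0)$. Since $\bP\bu_h-\bu=\bP\be_h-\bxi$, the last two become
\begin{equation}\label{eq:scalar-err}
\nG(p_h-\hat p_h)=\bG_h\bR(\bP\be_h-\bxi),\qquad \nG r_h=\bG_h(\bP\be_h-\bxi).
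\end{equation}
The first one, tested with $\be_h$, then reads
\[
\|\be_h\|_{1h}^2+(\bG_h\bR(\bP\be_h-\bxi),\bP\be_h)-(\bG_h(\bP\be_h-\bxi),\bR\bP\be_h)=-(\xi,\dG\bP\be_h).
\]
The two coupling terms that are quadratic in $\be_h$ cancel, because $\bG_h$ is self-adjoint. Hence
\begin{equation}\label{eq:superclose}
\|\be_h\|_{1h}\le2C_RC_P\|\bxi\|+\sqrt d\,\|\xi\|.
\end{equation}

\noindent\textbf{Step 3}: \textit{Conclusion}. The Poincar\'e inequality and \eqref{eq:scalar-err} yield
\[
\|\bu-\bP\bu_h\|\le\|\bxi\|+C_P\|\be_h\|_{1h},\qquad
\|p_h-\hat p_h\|_1\le C_R\|\bu-\bP\bu_h\|,\qquad \|r_h\|_1\le\|\bu-\bP\bu_h\|.
\]
By \eqref{eq:AN} and \eqref{eq:superclose}, these quantities are at most $C\cS$, and so is $\|p-p_h\|\le\|\xi\|+C_P\|p_h-\hat p_h\|_1$. This proves \eqref{eq:three-L2}. Orthogonality gives $\|\bu-\bu_h\|_{1h}^2=\cE_{\bu}^2+\|\be_h\|_{1h}^2$ and $\|p-p_h\|_1^2=\cE_p^2+\|p_h-\hat p_h\|_1^2$, whence \eqref{eq:three-H1}. The Cauchy--Schwarz inequality applied to $\cS$ gives \eqref{eq:three-qo}.
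\end{proof}

Since $\cE_{\bu}\le\|\bu\|_1$ and $\cE_p\le\|p\|_1$, estimate \eqref{eq:three-qo} also bounds the discrete solution by the data, uniformly in the spaces.

\begin{remark}[inexact assembly]
The proof of Lemma \ref{lem:solv} (unconditional solvability) is algebraic. It remains valid on an approximate surface, with quadrature, and with any approximation of $\bR$, as long as the two stiffness matrices stay symmetric positive definite and each coupling matrix is used together with its transpose.
\end{remark}

\section{Discretization under minimal regularity}\label{sec:rough}
We now admit all data $(\bff,f)\in\bH^{-1}_t\times L^2_\#$. The pressure equation is then available only in the form \eqref{eq:ppe} and needs test functions in $H^2$. We construct them on vertex stars, together with a correction of the velocity test functions.

\subsection{Geometry}
Let $\cT$ be a conforming triangulation of $\G$ by curved simplices $T=F_T(\hat T)$ of diameter $h_T$, and let $h:=\max_Th_T$. The maps $F_T$ are $C^2$ diffeomorphisms from a reference simplex, and they agree on common faces up to affine changes of variables. We call $\cT$ \emph{$\sigma$-regular} if at most $\sigma$ elements share a vertex and
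\[
\sigma^{-1}h_T|\bx|\le|DF_T\,\bx|\le\sigma h_T|\bx|\quad\forall\,\bx\in\bbR^d,\qquad |D^2F_T|\le\sigma h_T^2.
\]
The usual closest point lifts of shape-regular polyhedral meshes are of this kind. We assume neither quasi-uniformity nor smallness of $h$. In this section, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\G$ and $\sigma$.

For a vertex $\bx_i$, let $\varphi_i$ be its hat function, $\omega_i:=\{\varphi_i>0\}$ its star, and $h_i:=\operatorname{diam}\omega_i$. Each point lies in at most $d+1$ stars. The elements of a star are connected through faces, and their sizes are comparable to $h_i$. We use two standard consequences of scaling and the trace inequality. The first is the Poincar\'e inequality
\begin{equation}\label{eq:star}
\|v-\bar v_i\|_{L^2(\omega_i)}\lesssim h_i\|\nG v\|_{L^2(\omega_i)},
\end{equation}
where $\bar v_i$ is the mean of $v$ over $\omega_i$. The second is that elementwise affine approximation on $\hat T$, followed by averaging at the vertices, gives $I_hv\in\operatorname{span}\{\varphi_i\}$ with
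\[
\sum_Th_T^{-2}\|v-I_hv\|_{L^2(T)}^2+\|v-I_hv\|_1^2\lesssim h^2\|v\|_{H^2}^2.
\]
Applied to each component as in \cite[Lemma 4.5]{NS25}, this shows that
\begin{equation}\label{eq:eta}
\eta_V\lesssim h\ \text{ and }\ \eta_Q\lesssim h\quad\text{for Lagrange spaces on $\cT$ of any degrees $\ge1$, if $\tau|_T\ge h_T$.}
\end{equation}

We also need a smoother partition of unity. The sets $\{\varphi_i\ge1/(d+1)\}$ cover $\G$. Their Euclidean distance from $\G\setminus\omega_i$ is $\gtrsim h_i$, because $|\nG\varphi_i|\lesssim h_i^{-1}$ and the geodesic and Euclidean distances on $\G$ are equivalent. We choose ambient cutoff functions at scale $h_i$ that equal one on these sets, restrict them to $\G$, and divide by their sum. This gives $\chi_i\in C^2_c(\omega_i)$ with
\begin{equation}\label{eq:pu}
\sum_i\chi_i=1,\qquad |\chi_i|+h_i|\nG\chi_i|+h_i^2|\DG\chi_i|\lesssim1.
\end{equation}

For the rest of this section the pressure space is
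\begin{equation}\label{eq:Qh}
Q_h:=S_h\cap L^2_\#,\quad\text{where $S_h\subset L^2$ is any finite-dimensional space containing all $\varphi_i$.}
\end{equation}
This covers continuous and discontinuous elements of every degree $m\ge1$. The space $\bV_h$ remains arbitrary.

\subsection{Local inversion of the divergence}
\begin{lemma}[local right inverse]\label{lem:B}
There is a linear operator $\bB=\sum_i\bB_i:L^2\to\bH^1_t$ such that $\bB_i\phi$ is supported in $\overline{\omega}_i$ and depends only on $\phi|_{\omega_i}$, and
\[
\|\bB\phi\|_1+h^{-1}\|\bB\phi\|\lesssim\|\phi\|,\qquad \dG\bB\phi=\phi\quad\text{whenever $(\phi,\varphi_i)=0$ for all $i$.}
\]
\end{lemma}
\begin{proof}
Bogovski\u{\i}'s integral operator $\hat\bB$ is a bounded right inverse of the divergence from the mean-free functions in $L^2(\hat T)$ to $H^1_0(\hat T;\bbR^d)$ \cite{Bog79}. Let $J_T:=\det(DF_T^\top DF_T)^{1/2}$. If $\psi\in L^2(T)$ has zero mean, the Piola transform
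\[
\bv\circ F_T:=J_T^{-1}DF_T\,\hat\bB(J_T\,\psi\circ F_T)
\]
is tangential, vanishes on $\partial T$, and has divergence $\psi$. By scaling, $\|\bv\|_1+h_T^{-1}\|\bv\|\lesssim\|\psi\|$.

Next let $F=T\cap T'$ be a face, and let $\varphi,\varphi'$ be the hat functions of the vertices of $T,T'$ opposite to $F$. We define $\boldsymbol\nu$ as $-\nG\varphi/|\nG\varphi|$ on $T$ and as $\nG\varphi'/|\nG\varphi'|$ on $T'$. On $F$, both expressions equal the outer conormal of $T$. Thus $\bw_F:=\boldsymbol\nu\prod_{\bx_j\in F}\varphi_j$ is a Lipschitz tangential field supported in $T\cup T'$, and
\[
|\bw_F|+h_T|\nG\bw_F|\lesssim1,\qquad \int_T\dG\bw_F=-\int_{T'}\dG\bw_F\gtrsim h_T^{d-1}.
\]

Now let $\psi\in L^2(\omega_i)$ have zero mean. We fix a spanning tree of the face adjacency graph of $\omega_i$. Removing its leaves one at a time determines coefficients $c_F$, linear in $\psi$, such that $\psi-\sum_Fc_F\dG\bw_F$ has zero mean on each element. They satisfy $|c_F|\lesssim h_i^{1-d}\|\psi\|_{L^1}\lesssim h_i^{1-d/2}\|\psi\|$. We add to $\sum_Fc_F\bw_F$ the elementwise fields for this remainder. The result is a field $\bv_i(\psi)\in\bH^1_t$ supported in $\overline{\omega}_i$ with
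\[
\dG\bv_i(\psi)=\psi,\qquad\|\bv_i(\psi)\|_1+h_i^{-1}\|\bv_i(\psi)\|\lesssim\|\psi\|.
\]
Finally, we set $\bB_i\phi:=\bv_i(\varphi_i(\phi-c_i))$ with $c_i:=(\phi,\varphi_i)/(1,\varphi_i)$. The bounds follow from the finite overlap of the stars. If all $c_i$ vanish, then $\dG\bB\phi=\sum_i\varphi_i\phi=\phi$.
\end{proof}

\subsection{Test functions for the pressure equation}
Let $\mathbb P_j$ be the space of polynomials of degree at most $j$ on $\bbR^{d+1}$.

\begin{lemma}[localization]\label{lem:loc}
Let $j\in\{0,1\}$ and $\nG\psi\in\bH^{1+j}$. There are $t_i\in\mathbb P_{1+j}$ such that $\psi_i:=\chi_i(\psi-t_i)\in H^2_0(\omega_i)$ satisfies
\[
h_i^{-1}\|\psi_i\|_1+\|\DG\psi_i\|\lesssim h_i^j\|\nG\psi\|_{H^{1+j}(\omega_i)}.
\]
\end{lemma}
\begin{proof}
Let $\bmm$ be the mean of $\nG\psi$ over $\omega_i$. For $j=0$ we take $t_i:=\bmm\cdot\bx+c$, with $c$ such that $\psi-t_i$ has zero mean on $\omega_i$. Since $\nG(\psi-t_i)=\bP(\nG\psi-\bmm)$, two applications of \eqref{eq:star} give
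\[
h_i^{-2}\|\psi-t_i\|_{L^2(\omega_i)}+h_i^{-1}\|\nG(\psi-t_i)\|_{L^2(\omega_i)}\lesssim\|\nG\psi\|_{H^1(\omega_i)}.
\]
Moreover, $|\DG t_i|\lesssim|\bmm|$. The claim follows from the product rule and \eqref{eq:pu}.

For $j=1$, let the symmetric matrix $\bM$ be the mean of $\nG\nG\psi$ over $\omega_i$, and put
\[
\tilde\psi:=\psi-\bmm\cdot\bx-\tfrac12(\bx-\bx_i)\cdot\bM(\bx-\bx_i),\qquad \bg:=\nG\psi-\bmm-\bM(\bx-\bx_i).
\]
An ambient function $t$ has covariant Hessian $\bP D^2t\,\bP-(\bn\cdot Dt)\bW$. Using $\bn\cdot\nG\psi=0$, we get
\[
\nG\tilde\psi=\bP\bg,\qquad\nG\nG\tilde\psi=\bP(\nG\nG\psi-\bM)\bP-(\bn\cdot\bg)\bW.
\]
The full derivative of a tangential field $\bv$ differs from its covariant derivative by a term of size $|\bW\bv|$. Hence \eqref{eq:star} gives $\|\nG\tilde\psi\|_{H^1(\omega_i)}\lesssim h_i\|\nG\psi\|_{H^2(\omega_i)}$. It remains to apply the case $j=0$ to $\tilde\psi$.
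\end{proof}

For $q\in Q_h$, let $y_i(q)\in H^2_0(\omega_i)$ solve the local problem
\begin{equation}\label{eq:local}
(\DG y_i(q),\DG s)=(q,\DG s)\qquad\forall\,s\in H^2_0(\omega_i).
\end{equation}
It is well-posed by \eqref{eq:reg}, since functions in $H^2_0(\omega_i)$ vanish on a fixed set of positive measure. We define
\[
Y^0(\cT):=\sum_i\chi_i\mathbb P_2,\qquad Y_i:=y_i(Q_h),\qquad Y_h:=Y^0(\cT)+\sum_iY_i\subset H^2.
\]
Note that $\dim Y_i\le\dim(Q_h|_{\omega_i})$. Elements of $Y_h$ will be identified when they differ by a constant. Let $\Theta_h$ be the $L^2$-orthogonal projection onto $\DG Y_h$. Our test space is
\[
Q_h^\star:=\{s\in Y_h:\ \DG s\in\Theta_hQ_h\}.
\]

\begin{lemma}[pressure projection]\label{lem:Pi}
We have $\dim Q_h^\star=\dim Q_h$, and the conditions
\[
\Pi_h\phi\in Q_h,\qquad(\phi-\Pi_h\phi,\DG s)=0\quad\forall\,s\in Q_h^\star
\]
define a projection $\Pi_h$ on $L^2_\#$ of norm $\lesssim1$. Its adjoint $\Pi_h^*$ has range $\DG Q_h^\star$ and kernel $Q_h^\perp$. Moreover,
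\begin{equation}\label{eq:Pi-approx}
\|\phi-\Pi_h\phi\|+\|\phi-\Pi_h^*\phi\|\lesssim h\|\phi\|_1\qquad\forall\,\phi\in H^1_\#.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1}: \textit{A lower bound}. We claim that
\begin{equation}\label{eq:lower}
\|q\|\lesssim\|\Theta_hq\|\qquad\forall\,q\in Q_h.
\end{equation}
Let $\DG\psi=q$. Lemma \ref{lem:loc} (localization) with $j=0$ and \eqref{eq:reg} give $\psi=y^0+\sum_i\psi_i$, where $y^0\in Y^0(\cT)$ and $\sum_i\|\DG\psi_i\|^2\lesssim\|q\|^2$. Let $\hat\psi_i$ be the orthogonal projection of $\psi_i$ onto $Y_i$ with respect to $(\DG\cdot,\DG\cdot)$. By \eqref{eq:local},
\[
(q,\DG(\psi_i-\hat\psi_i))=(\DG y_i(q),\DG(\psi_i-\hat\psi_i))=0.
\]
Thus $y:=y^0+\sum_i\hat\psi_i=\psi-\sum_i(\psi_i-\hat\psi_i)\in Y_h$ satisfies $(q,\DG y)=\|q\|^2$. The finite overlap of the stars gives $\|\DG y\|\lesssim\|q\|$. Hence $\|q\|^2=(\Theta_hq,\DG y)\lesssim\|\Theta_hq\|\,\|q\|$.

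\smallskip\noindent\textbf{Step 2}: \textit{Stability}. By \eqref{eq:lower}, $\Theta_h$ is injective on $Q_h$, so the dimensions agree. The conditions on $\Pi_h\phi$ read $(\Theta_h\Pi_h\phi,\Theta_hq)=(\phi,\Theta_hq)$ for all $q\in Q_h$. They have a unique solution, and $\|\Pi_h\phi\|\lesssim\|\Theta_h\Pi_h\phi\|\le\|\phi\|$. The projection $\Pi_h$ has range $Q_h$ and kernel $(\DG Q_h^\star)^\perp$, which identifies $\Pi_h^*$.

\smallskip\noindent\textbf{Step 3}: \textit{Approximation}. Let $\phi\in H^1_\#$, and let $q\in Q_h$ be the mean-free part of $\sum_i\bar\phi_i\varphi_i$. Then $\|\phi-q\|\lesssim h\|\phi\|_1$ by \eqref{eq:star}. Lemma \ref{lem:loc} with $j=1$, applied to $\DG^{-1}\phi$, and \eqref{eq:reg} give $\|\phi-\Theta_h\phi\|\lesssim h\|\phi\|_1$. The bounded projections $\Pi_h$ and $\Pi_h^*$ fix $q$ and $\Theta_hq$, respectively. Therefore
\[
\|\phi-\Pi_h\phi\|\lesssim\|\phi-q\|,\qquad\|\phi-\Pi_h^*\phi\|\lesssim\|\phi-\Theta_hq\|\le\|\phi-\Theta_h\phi\|+\|\phi-q\|,
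\]
and \eqref{eq:Pi-approx} follows.
\end{proof}

Estimate \eqref{eq:lower} is a stability bound for the scalar Laplacian. It holds for every pressure space \eqref{eq:Qh} and does not involve $\bV_h$.

\subsection{The finite element method}
For $\bv\in\bH^1$ we split $\bP\bv=\bT\bv+\bC\bv$, where
\[
\bC\bv:=\bB(I-\Pi_h^*)\dG\bP\bv,\qquad\bT\bv:=\bP\bv-\bC\bv.
\]
The argument of $\bB$ is orthogonal to $Q_h$ and to constants, hence to all $\varphi_i$. Lemmas \ref{lem:B} (local right inverse) and \ref{lem:Pi} (pressure projection) thus give
\begin{equation}\label{eq:T}
\dG\bT\bv=\Pi_h^*\dG\bP\bv,\qquad\|\bC\bv\|_1+h^{-1}\|\bC\bv\|\lesssim\|(I-\Pi_h^*)\dG\bP\bv\|\lesssim\|\bP\bv\|_1.
\end{equation}
We seek $(\bu_h,p_h,r_h)\in\bV_h\times Q_h\times Q_h^\star$ such that, with the abbreviation $\bc_h:=\bB(\dG\bP\bu_h-\DG r_h-f)$,
\begin{equation}\label{eq:method}
\left\{\begin{aligned}
\ba(\bP\bu_h-\bc_h,\bT\bv_h)+\ba(\bc_h,\bC\bv_h)+\bk_h(\bu_h,\bv_h)\qquad&\\
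{}-(p_h,\dG\bP\bv_h)-(\bR\nG r_h,\bv_h)&=\langle\bff,\bT\bv_h\rangle&&\forall\,\bv_h\in\bV_h,\\
-(p_h,\DG s_h)-(\bR\bu_h,\nG s_h)&=\langle g,s_h\rangle&&\forall\,s_h\in Q_h^\star,\\
(\dG\bP\bu_h-\DG r_h,q_h)&=(f,q_h)&&\forall\,q_h\in Q_h.
\end{aligned}\right.
\end{equation}
All terms are defined for $(\bff,f)\in\bH^{-1}_t\times L^2_\#$. Formally, replacing $\bB$ by zero and $Q_h^\star$ by $Q_h$ turns \eqref{eq:method} into \eqref{eq:three}.

\subsection{Galerkin orthogonality}
For $\bv\in\bL^2$, let $L\bv\in H^1_\#$ solve $a(L\bv,s)=(\bR\bv,\nG s)$ for all $s\in H^1$. Then $L\bv=L\bP\bv$ and $\|L\bv\|_1\le C_R\|\bP\bv\|$. On $\bH^1$ we define
\[
\bb_h(\bw,\bv):=\ba(\bT\bw,\bT\bv)+\ba(\bC\bw,\bC\bv)+\bk_h(\bw,\bv)-(\Pi_hL\bw,\dG\bP\bv)+(\dG\bP\bw,\Pi_hL\bv).
\]
The last two terms cancel for $\bw=\bv$, and $\|\bP\bv\|_1^2\le2\|\bT\bv\|_1^2+2\|\bC\bv\|_1^2$. Together with \eqref{eq:T}, this gives
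\begin{equation}\label{eq:bh}
\bb_h(\bv,\bv)\ge\tfrac12\|\bv\|_{1h}^2,\qquad|\bb_h(\bw,\bv)|\lesssim\|\bw\|_{1h}\|\bv\|_{1h}.
\end{equation}

\begin{lemma}[orthogonality]\label{lem:orth}
Let $(\bu_h,p_h,r_h)$ solve \eqref{eq:method}, and set $\be:=\bu-\bP\bu_h$. Then
\begin{equation}\label{eq:repr}
p_h=\Pi_hp-\Pi_hL\be,\qquad\DG r_h=-\Pi_h^*\dG\be,\qquad\bc_h=-\bC\be,
\end{equation}
and $\bb_h(\bu-\bu_h,\bv_h)=0$ for all $\bv_h\in\bV_h$.
\end{lemma}
\begin{proof}
Subtracting the second equation of \eqref{eq:method} from \eqref{eq:ppe} gives $(p-p_h-L\be,\DG s_h)=0$ for all $s_h\in Q_h^\star$. This is the first identity. The third equation says that $\dG\be+\DG r_h$ lies in the kernel of $\Pi_h^*$, while $\DG r_h$ lies in its range. This gives the second identity, and the third follows from the definition of $\bc_h$. In particular,
\[
(\bR\nG r_h,\bv_h)=-(L\bv_h,\DG r_h)=(\Pi_hL\bv_h,\dG\be).
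\]
Testing \eqref{eq:stokes} with $\bT\bv_h$ and using \eqref{eq:T}, we obtain $\ba(\bu,\bT\bv_h)-(\Pi_hp,\dG\bP\bv_h)=\langle\bff,\bT\bv_h\rangle$. We subtract the first equation of \eqref{eq:method} and find
\[
\ba(\be+\bc_h,\bT\bv_h)-\ba(\bc_h,\bC\bv_h)+\bk_h(\bu-\bu_h,\bv_h)-(\Pi_hp-p_h,\dG\bP\bv_h)+(\bR\nG r_h,\bv_h)=0.
\]
By the preceding identities, the left-hand side equals $\bb_h(\bu-\bu_h,\bv_h)$.
\end{proof}

\subsection{Duality argument}
\begin{lemma}[$L^2$ error of the velocity]\label{lem:dual}
Every solution of \eqref{eq:method} satisfies $\|\be\|\lesssim(h+\eta_V)\|\bu-\bu_h\|_{1h}$.
\end{lemma}
\begin{proof}
The form $\bb(\bw,\bv):=\ba(\bw,\bv)-(L\bw,\dG\bv)+(\dG\bw,L\bv)$ is bounded on $\bH^1_t$, and $\bb(\bv,\bv)=\|\bv\|_1^2$. Let $\bz\in\bH^1_t$ solve $\bb(\bw,\bz)=(\be,\bw)$ for all $\bw\in\bH^1_t$. Then $\|\bz\|_1\le C_P\|\be\|$, and
\[
|\ba(\bw,\bz)|=|(\be,\bw)+(L\bw,\dG\bz)+(\bw,\nG L\bz)|\lesssim\|\be\|\,\|\bw\|.
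\]
Proposition \ref{prop:ell} (elliptic theory) yields $\|\bz\|_{H^2}\lesssim\|\be\|$. Since $\bz$ is tangential, expanding $\bb_h$ gives
\begin{align*}
\|\be\|^2=\bb(\be,\bz)={}&\bb_h(\bu-\bu_h,\bz)+\ba(\bC\be,\bz)+\ba(\be-2\bC\be,\bC\bz)\\
&-((I-\Pi_h)L\be,\dG\bz)+(\dG\be,(I-\Pi_h)L\bz).
\end{align*}
In the first term we may subtract any $\bv_h\in\bV_h$ from $\bz$, by Lemma \ref{lem:orth} (orthogonality). By \eqref{eq:bh}, this term is $\lesssim\eta_V\|\bu-\bu_h\|_{1h}\|\bz\|_{H^2}$. Each of the other four is $\lesssim h\|\be\|_1\|\bz\|_{H^2}$. Indeed, the second equals $-(\bC\be,\Delta_B\bz)$, and $\|\bC\be\|\lesssim h\|\be\|_1$ by \eqref{eq:T}. For the third, \eqref{eq:T} and \eqref{eq:Pi-approx} give $\|\bC\bz\|_1\lesssim h\|\dG\bz\|_1$. For the last two, we apply \eqref{eq:Pi-approx} to $L\be$ and $L\bz$. Since $\|\be\|_1\le\|\bu-\bu_h\|_{1h}$, the claim follows.
\end{proof}

\subsection{Well-posedness and quasi-optimality}
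\begin{theorem}[quasi-optimality under minimal regularity]\label{thm:main}
Let $\G$ be of class $C^3$ and let $\cT$ be $\sigma$-regular. Let $\bV_h\subset\bH^1$ be any finite-dimensional space, and let $Q_h$ be as in \eqref{eq:Qh}. For all $(\bff,f)\in\bH^{-1}_t\times L^2_\#$, problem \eqref{eq:method} has a unique solution, and
\begin{align}
\|\bu-\bu_h\|_{1h}&\le C\,\cE_{\bu},\label{eq:m1}\\
\|\bu-\bP\bu_h\|&\le C(h+\eta_V)\,\cE_{\bu},\label{eq:m2}\\
\|p-p_h\|&\le C\inf_{q_h\in Q_h}\|p-q_h\|+C(h+\eta_V)\,\cE_{\bu}.\label{eq:m3}
\end{align}
Furthermore, $\tilde\bu_h:=\bP\bu_h-\nG r_h-\bc_h\in\bH^1_t$ satisfies $\dG\tilde\bu_h=f$ and $\|\bu-\tilde\bu_h\|_1\le C\cE_{\bu}$. The constant $C$ depends only on $\G$ and $\sigma$.
\end{theorem}
\begin{proof}
The system is square by Lemma \ref{lem:Pi} (pressure projection). For any solution and any $\bv_h\in\bV_h$, Lemma \ref{lem:orth} (orthogonality) and \eqref{eq:bh} give
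\[
\tfrac12\|\bu-\bu_h\|_{1h}^2\le\bb_h(\bu-\bu_h,\bu-\bv_h)\lesssim\|\bu-\bu_h\|_{1h}\|\bu-\bv_h\|_{1h}.
\]
This is \eqref{eq:m1}. For zero data it implies $\bu_h=0$, and then \eqref{eq:repr} gives $p_h=0$ and $r_h=0$. Hence \eqref{eq:method} is uniquely solvable. Estimate \eqref{eq:m2} follows from Lemma \ref{lem:dual} ($L^2$ error of the velocity). By \eqref{eq:repr},
\[
p-p_h=(I-\Pi_h)(p-q_h)+\Pi_hL\be\qquad\forall\,q_h\in Q_h,
\]
and $\|\Pi_hL\be\|\lesssim\|\be\|$, which proves \eqref{eq:m3}. Finally, the third equation of \eqref{eq:method} and Lemma \ref{lem:B} (local right inverse) give $\dG\bc_h=\dG\bP\bu_h-\DG r_h-f$, so that $\dG\tilde\bu_h=f$. From \eqref{eq:repr}, \eqref{eq:reg} and \eqref{eq:T} we get $\|\nG r_h\|_1+\|\bc_h\|_1\lesssim\|\be\|_1$, which gives the last estimate.
\end{proof}

For Lagrange elements, \eqref{eq:eta} turns these bounds into \eqref{eq:main-intro}. By linearity, \eqref{eq:m1} shows that adding $\nG q$ with $q\in L^2$ to the load does not change $\bu_h$. The method is thus pressure robust.

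\begin{remark}[an explicit test space]\label{rem:explicit}
The local problems \eqref{eq:local} can be traded for a bounded amount of refinement. Let $S_h$ be the continuous Lagrange space of degree $m$. Let $\cT'$ be a $\sigma$-regular refinement of $\cT$ with $h_{T'}\le\gamma m^{-2}h_T$ for $T'\subset T$, and take $Y_h:=Y^0(\cT')$. In Step 1 of the proof of Lemma \ref{lem:Pi} we localize on $\cT'$. Lemma \ref{lem:loc} and the inverse inequality $h_T\|\nG q\|_{L^2(T)}\lesssim m^2\|q\|_{L^2(T)}$ give
\[
\bigl|\|q\|^2-(q,\DG y^0)\bigr|=\Bigl|\sum_i(\nG q,\nG\psi_i)\Bigr|\lesssim\gamma\|q\|^2,\qquad\|\DG y^0\|\lesssim\|q\|.
\]
Thus \eqref{eq:lower} holds if $\gamma\le\gamma_0(\G,\sigma)$, and the remaining proofs are unchanged. This places no condition on $h$.
\end{remark}

\begin{remark}[sparsity]
For fixed degrees, $Y_h$ is spanned by a bounded number of functions per star, and $\bB$ is local. The nonlocal objects $Q_h^\star$ and $\Pi_h^*$ need not be formed, for three reasons. First, $r_h\in Y_h$ belongs to $Q_h^\star$ if and only if $\DG r_h-q\perp\DG Y_h$ for some $q\in Q_h$. Second, a functional on $Y_h$ vanishes on $Q_h^\star$ if and only if it equals $(\DG y,\DG\cdot)$ for some $y\in Y_h$ with $\DG y\perp Q_h$. Third, $\Pi_h^*$ enters \eqref{eq:method} only through $\Lambda(\Pi_h^*\dG\bP\bv_h)$, where $\Lambda:=\langle\bff,\bB\cdot\rangle-\ba(\bP\bu_h-2\bc_h,\bB\cdot)$. This term equals $(\tilde p,\dG\bP\bv_h)$ if $\tilde p\in Q_h$ is such that $\Lambda(\DG\cdot)-(\tilde p,\DG\cdot)$ vanishes on $Q_h^\star$. With these auxiliary unknowns, the system is sparse apart from mean value constraints, and the data are tested only with locally supported functions.
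\end{remark}

\section{A counterexample for the two-field method}\label{sec:example}
We return to the form \eqref{eq:Ah} in the setting of \cite{NS25}, with $d=2$. The spaces are Lagrange spaces on an inscribed polyhedral surface, lifted by the closest point projection. The penalty weight is $\tau=h$, the length of the longest edge. In this dimension $\bR=K\bP$, where $K$ is the Gauss curvature.

\begin{theorem}[singular two-field system]\label{thm:singular}
Let $k,m\ge1$ and $j\ge3$ be integers, and let $\gamma>0$. There exist a smooth surface $\G\subset\bbR^3$ and an inscribed triangulated surface $\G_h$ with the following properties.
\begin{enumerate}
\item $\G$ is a normal graph, of $C^j$-norm at most $\gamma$, over a torus of revolution with tube radius $1$ and central radius at least $2$.
\item The closest point projection $\G_h\to\G$ is bijective, $h\le\gamma$, all edges have length at least $h/2$, and all angles exceed $40^\circ$.
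\item For velocities of degree $k$ and mean-free pressures of degree $m$, the matrix of $\sA_h$ is singular.
\end{enumerate}
\end{theorem}

The idea is to make a determinant change sign as a small corrugation is switched on. We first do this on an infinite tube, and then close the tube into a torus.

\begin{proof}
Fix $n\ge8$ such that $\ell:=2\pi/n\le\gamma/2$. For a positive multiple $\nu$ of $n$, let $\beta(z):=\nu^{-2}\cos(\nu z)$. This function is even and $\ell$-periodic. Consider the tube
\[
\Sigma_\varepsilon:=\{(\varrho(z)\cos\theta,\varrho(z)\sin\theta,z)\},\qquad\varrho:=1+\varepsilon\beta,
\]
and let $\be_\varrho,\be_\theta,\be_z$ be the cylindrical frame. We place vertices on $\Sigma_\varepsilon$ at $(\theta,z)\in\ell\mathbb Z^2$, and cut each parameter square along its diagonal of direction $(1,1)$. The resulting surface is a prism made of right triangles with legs $\ell$ and $2\varrho(0)\sin(\ell/2)$.

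For $\varepsilon=0$, the prism is the normal graph over the cylinder of a function $\delta=\delta(\theta)$. We have $-0.1<\delta\le0$, with $\delta<0$ almost everywhere. Each triangle is transversal to the normals, and the inequalities in (2) hold strictly. Hence (2) persists under small smooth deformations, and the lifted element maps depend smoothly on the deformation. We identify the finite element spaces for different $\varepsilon$ through their nodal values. In Steps 1--4, differential operators refer to $\Sigma_\varepsilon$, and all integrals extend over one ring of $2n$ lifted triangles.

\smallskip\noindent\textbf{Step 1}: \textit{Exact null vectors}. Let $\bbX$ be the space of locally $H^1$ pairs $(\bv,q)$, with $q$ taken modulo constants, such that $\bv$ and $\nG q$ are $\ell$-periodic in $z$. Let $\bbX_h$ be its finite element subspace. The pressures in $\bbX_h$ are spanned by the periodic ones and by the lift $Z$ of the coordinate $x_3$ on the prism.

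Define $\phi(z)$ and $w(z)$ by $\phi'=\sqrt{1+\varrho'^2}/\varrho$ and $w'=-K\phi'$, with $\phi(0)=w(0)=0$. Set
\[
\bw:=-\nG\phi=-\frac{\be_z+\varrho'\be_\varrho}{\varrho\sqrt{1+\varrho'^2}}.
\]
Then $\DG\phi=0$ and $\nG w=K\bw$. The pointwise form of \eqref{eq:bochner}, namely Bochner's formula $\Delta_B\nG\phi=\nG\DG\phi+K\nG\phi$, gives $\ba_h(\bw,\bv)=-(K\bw,\bv)$ for all periodic $\bv$. Inserting these relations into \eqref{eq:Ah}, we see that $U:=(\bw,w)$ and $U^*:=(\bw,\phi)$ satisfy
\begin{equation}\label{eq:null}
\sA_h[U,V]=\sA_h[V,U^*]=0\qquad\forall\,V\in\bbX.
\end{equation}

We write $U=(-\be_z,0)+\varepsilon U_\varepsilon$ and $U^*=(-\be_z,Z)+\varepsilon U^*_\varepsilon$. A point of the prism equals its projection plus its signed distance times $\bn$, and $\bn\cdot\be_z=-\varepsilon\beta'+O(\varepsilon^2)$. Therefore $Z=z-\varepsilon\delta\beta'+O(\varepsilon^2)$. Also, $K=-\varepsilon\beta''+O(\varepsilon^2)$. As $\varepsilon\to0$, the pairs $U_\varepsilon$ and $U_\varepsilon^*$ thus converge, in $C^1$ after pullback to each reference element, to
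\[
U_0=(\bw_0,\beta'),\qquad U_0^*=\Bigl(\bw_0,\ \delta\beta'-\int_0^z\beta\Bigr),\qquad\text{where }\bw_0:=\beta\be_z-\beta'\be_\varrho.
\]
On the cylinder $K=0$, and $\delta$ does not depend on $z$. Hence
\begin{equation}\label{eq:second}
\sA_h[U_0,U_0^*]=(1+h^{-2})\|\beta'\|^2+(\beta'',\beta)+(\beta'',\delta\beta''-\beta)=(1+h^{-2})\|\beta'\|^2+\int\delta\,|\beta''|^2.
\end{equation}

\smallskip\noindent\textbf{Step 2}: \textit{A Schur complement}. For $\varepsilon=0$, a field with $\ba_h(\bv,\bv)=0$ is tangential and parallel, so it is a constant combination of $\be_z$ and $\be_\theta$. The field $\be_\theta$ is not a finite element function, because a polynomial field of constant length is constant. The kernel of $\ba_h$ on the periodic discrete velocities is therefore $\bbR\be_z$.

Let $\bbX_h^1\subset\bbX_h$ consist of the pairs for which $\bv\cdot\be_z$ vanishes at one fixed vertex. For $\varepsilon=0$, the matrix of $\sA_h$ on $\bbX_h^1$ is block triangular with positive definite diagonal blocks. Its determinant is positive, and it stays positive for small $\varepsilon$. Let $X_\varepsilon\in\bbX_h^1$ solve
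\begin{equation}\label{eq:X}
\sA_h[X_\varepsilon,V]=\sA_h[U_\varepsilon,V]\qquad\forall\,V\in\bbX_h^1.
\end{equation}
By \eqref{eq:null}, the discrete pair $W:=(-\be_z,0)+\varepsilon X_\varepsilon=U-\varepsilon(U_\varepsilon-X_\varepsilon)$ satisfies $\sA_h[W,\cdot]=0$ on $\bbX_h^1$. The determinant of $\sA_h$ on $\bbX_h$ therefore has the sign of $\kappa(\varepsilon):=\sA_h[W,(-\be_z,0)]$. Since $(0,Z)\in\bbX_h^1$, another use of \eqref{eq:null} gives
\[
\kappa(\varepsilon)=\sA_h[W,U^*-\varepsilon U_\varepsilon^*]=\varepsilon^2\sA_h[U_\varepsilon-X_\varepsilon,U_\varepsilon^*].
\]
Thus $\varepsilon^{-2}\kappa(\varepsilon)\to\kappa_0:=\sA_h[U_0-X_0,U_0^*]$, where the form is evaluated on the cylinder.

\smallskip\noindent\textbf{Step 3}: \textit{A negative determinant}. We keep the mesh of the cylinder fixed and let $\nu\to\infty$. Then $\bw_0\to0$ in $L^2$ and in the seminorm of $\ba_h$, and $\nG\beta'=-\cos(\nu z)\be_z$ tends weakly to zero. The right-hand side of \eqref{eq:X} at $\varepsilon=0$ therefore tends to zero for each $V$. Its matrix does not depend on $\nu$, so $X_0\to0$. The pressure gradient of $U_0^*$ stays bounded, and \eqref{eq:second} gives
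\[
\lim_{\nu\to\infty}\kappa_0=\frac12\int\delta<0.
\]
We fix $\nu$ with $\kappa_0<0$. We then fix $\varepsilon_0>0$ so small that the determinant on $\bbX_h$ is negative at $\varepsilon_0$, the lifts are defined for $0\le\varepsilon\le\varepsilon_0$, and $\varepsilon_0\beta$ is as small in $C^j$ as (1) and (2) require.

\smallskip\noindent\textbf{Step 4}: \textit{Long waves}. For an integer $N\ge2$, let $\xi:=2\pi/(N\ell)$. Let $\mathbb B_N$ be the space of complex finite element pairs with $V(\bx+\ell\be_z)=e^{2\pi\mathrm i/N}V(\bx)$. We extend $\sA_h$ sesquilinearly; its integrand on $\mathbb B_N$ is periodic. Let $D_N(\varepsilon)$ be its determinant in the nodal basis. A change of basis multiplies $D_N$ by a positive number.

The half-turn $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$ preserves the tube and the mesh. Composed with complex conjugation, it maps a basis of $\mathbb B_N$ to another basis, in which the matrix of $\sA_h$ is the complex conjugate of the original one. Thus $\overline{D_N}$ is a positive multiple of $D_N$, and $D_N$ is real.

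For $\varepsilon=0$, parallel fields and constant pressures are periodic, so no nonzero one occurs in $\mathbb B_N$. The matrix is again block triangular with positive definite diagonal blocks, and $D_N(0)>0$.

For $\varepsilon=\varepsilon_0$, we replace one pressure basis function by the Lagrange interpolant $q_N$ of $e^{\mathrm i\xi x_3}/(\mathrm i\xi)$. As $N\to\infty$, we have $\nG q_N\to\nG Z$ on the fixed ring, and the other basis functions tend to the periodic nodal ones. Pressures enter $\sA_h$ only through their gradients, so the matrix tends to a matrix of $\sA_h$ on $\bbX_h$. By Step 3, we can fix $N$ such that
\begin{equation}\label{eq:sign}
D_N(0)>0>D_N(\varepsilon_0).
\end{equation}

\smallskip\noindent\textbf{Step 5}: \textit{Closing the tube}. For a large integer $M$, let $\lambda:=MN\ell/(2\pi)$. We apply the map
\[
\bx\mapsto\bigl((\lambda+x_1)\cos(x_3/\lambda)-\lambda,\ x_2,\ (\lambda+x_1)\sin(x_3/\lambda)\bigr)
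\]
to $\Sigma_\varepsilon$ and to the vertices, and join the new vertices by flat triangles. This gives a torus $\G$ and a mesh with $MN$ rings. The map tends to the identity as $M\to\infty$, with all derivatives, on bounded sets. The rings are congruent, so (1) and (2) hold for large $M$ and all $\varepsilon\in[0,\varepsilon_0]$.

The translation by $\ell$ has become a rotation of order $MN$. It acts on finite element pairs, rotating the velocity vectors as well, and it preserves $\sA_h$. Let $D_{N,M}(\varepsilon)$ be the determinant of $\sA_h$, integrated over one ring, in the nodal basis of the eigenspace with eigenvalue $e^{2\pi\mathrm i/N}$. The half-turn is still a symmetry and inverts the rotation, so $D_{N,M}$ is real. It is continuous in $\varepsilon$ and tends to $D_N(\varepsilon)$ as $M\to\infty$. By \eqref{eq:sign}, for large $M$ it vanishes at some $\varepsilon\in(0,\varepsilon_0)$.

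For this $\varepsilon$, the eigenspace contains a pair $V\ne0$ such that $\sA_h[V,\cdot]$, now integrated over $\G$, vanishes on the eigenspace. By rotation invariance it vanishes on all other eigenspaces too. The pressure of $V$ has zero mean because $e^{2\pi\mathrm i/N}\ne1$. The real or the imaginary part of $V$ is therefore a nonzero solution of the homogeneous two-field system.
\end{proof}

\begin{remark}[nature of the threshold]
Theorem \ref{thm:singular} is consistent with \cite[Theorem 4.9]{NS25}, whose threshold contains a global regularity constant of $\G$. It shows that $h_0$ cannot be bounded below in terms of the mesh quality and sup-norm bounds for finitely many derivatives of $\bW$. In particular, it is not enough that $h$ resolve $\bP-\bR$; compare \cite[Remark 4.10]{NS25}. The tori above are long, and their corrugation has a very small amplitude and a wavelength below the mesh size. Both \eqref{eq:three} and \eqref{eq:method} are uniquely solvable on these meshes.
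\end{remark}

\section{Conclusions}\label{sec:concl}
The two-field method cannot be freed of its mesh restriction. One additional Poisson equation removes the restriction for all conforming pairs and uses only the matrices of the original method. With the test functions of Section \ref{sec:rough}, it also gives pressure-robust quasi-optimality in the natural norms, for all admissible data and all shape-regular meshes, uniformly in the polynomial degrees.

Like \cite{NS25}, our error analysis assumes exact geometry and exact integration. Theorem \ref{thm:main} also assumes that the local operator $\bB$ is evaluated exactly, and so are the solutions of \eqref{eq:local} unless Remark \ref{rem:explicit} is used. We have not estimated the errors caused by approximating these quantities, and we report no computations.

\end{document}
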